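\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{framework}{Framework}

\begin{document}

\title{A Short Proof of the Functional van den Berg-Kesten-Reimer
Inequalities and their Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center} Abbreviated Title: A Short Proof of Functional BKR
\end{center}

\begin{abstract}
The BKR inequality $P(A \Box B) \le P(A)P(B)$ bounds the chance that two
events in a finite product space occur on disjoint sets of coordinates.
Goldstein and Rinott extended it to functions of a vector $\X$ with
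independent coordinates in arbitrary measurable spaces: if non-negative
functions $f_\alpha$ and $g_\beta$ are determined by the coordinates in
$K_\alpha$ and $L_\beta$, then
$$
E\Big\{\sup_{K_\alpha \cap L_\beta=\emptyset} f_\alpha(\X)g_\beta(\X)\Big\}
\le E\Big\{\sup_\alpha f_\alpha(\X)\Big\}\,
E\Big\{\sup_\beta g_\beta(\X)\Big\}.
$$
We prove this inequality, its version for essential infima, and the duals
of both, in under two pages and without assuming any case of the BKR
inequality. Reimer's lemma on the cube $\{-1,1\}^n$ is obtained by
evaluating multilinear polynomials at $\z$ and $2\z$. It is then applied
to the $2^n$ ways of exchanging coordinates between $\X$ and an
independent copy. No discretization, induction or approximation is needed.
\end{abstract}

\section{Introduction}

Let $S=\prod_{i=1}^n S_i$ and $\N=\{1,\ldots,n\}$. Given $\x \in S$ and
$K \subseteq \N$, write $[\x]_K$ for the set of points of $S$ that have the
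same $i$th coordinate as $\x$ for every $i \in K$. The disjoint occurrence
of $A,B \subseteq S$ is the set
$$
A \Box B=\{\x \in S: [\x]_K \subseteq A \mbox{ and } [\x]_L \subseteq B
\mbox{ for some disjoint } K,L \subseteq \N\}.
$$
Enlarging $L$ only shrinks $[\x]_L$, so one may always take $L=K^c$.

Van den Berg and Kesten [\ref{vbk}] conjectured that
\begin{equation} \label{bkr}
P(A \Box B) \le P(A)P(B)
\end{equation}
whenever the $S_i$ are finite and $P$ is a product measure, and settled the
case of increasing events. Van den Berg and Fiebig [\ref{vbf}] reduced the
conjecture to a counting problem on the discrete cube, which Reimer
[\ref{reim}] solved. Kahn, Saks and Smyth [\ref{kss}] used Reimer's work to
obtain a dual inequality, and Goldstein and Rinott [\ref{gr}] extended both
inequalities to functions on general spaces. Our purpose is to give a short
and self-contained proof of these two extensions.

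From now on $(S_i,\mathbb{S}_i,P_i)$, $i \in \N$, are arbitrary probability
spaces with product $(S,\mathbb{S},P)$, and the given functions on $S$ are
$\mathbb{S}$ measurable. A function \emph{depends on} $K$ if it is constant
on each set $[\x]_K$. Expectations may be infinite, $0 \cdot \infty=0$, and
an empty supremum is $0$. The results of [\ref{gr}] are stated in two
settings.

\begin{framework} \label{I}
The indices $\alpha$ and $\beta$ range over finite or countable sets. For
each $\alpha$ the function $f_\alpha:S \to [0,\infty)$ depends on
$K_\alpha \subseteq \N$, and for each $\beta$ the function
$g_\beta:S \to [0,\infty)$ depends on $L_\beta \subseteq \N$. We abbreviate
$K_\alpha \cap L_\beta=\emptyset$ to $\alpha \cap \beta=\emptyset$.
\end{framework}

\begin{framework} \label{II}
We are given $f,g:S \to [0,\infty)$ and families
$\mathcal{K},\mathcal{L}$ of subsets of $\N$. For $K \subseteq \N$,
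$$
\underline{f}_K(\x)=\operatorname*{ess\,inf}_{\y \in [\x]_K} f(\y),
$$
where the free coordinates of $\y$ carry the measure
$P_{K^c}=\prod_{i \notin K}P_i$. The functions $\underline{g}_L$ are
defined from $g$ in the same way.
\end{framework}

The functional BKR inequality, Theorem 1.2 of [\ref{gr}], reads as follows.

\begin{theorem} \label{main}
Let $\X$ have law $P$. In Framework \ref{I},
\begin{equation} \tag{a}
E\Big\{\sup_{\alpha \cap \beta=\emptyset} f_\alpha(\X)g_\beta(\X)\Big\}
\le E\Big\{\sup_\alpha f_\alpha(\X)\Big\}\,
E\Big\{\sup_\beta g_\beta(\X)\Big\},
\end{equation}
and in Framework \ref{II},
\begin{equation} \tag{b}
E\Big\{\max_{\substack{K \in \mathcal{K},\, L \in \mathcal{L}\\
K \cap L=\emptyset}} \underline{f}_K(\X)\,\underline{g}_L(\X)\Big\}
\le E\{f(\X)\}\,E\{g(\X)\}.
\end{equation}
\end{theorem}

Its dual is Theorem 1.5 of [\ref{gr}].

\begin{theorem} \label{dual}
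Let $\X$ and $\Y$ be independent, each with law $P$. In Framework \ref{I},
\begin{equation} \tag{a$'$}
E\Big\{\sup_{\alpha \cap \beta=\emptyset} f_\alpha(\X)g_\beta(\Y)\Big\}
\le E\Big\{\sup_{\alpha,\beta} f_\alpha(\X)g_\beta(\X)\Big\},
\end{equation}
and in Framework \ref{II},
\begin{equation} \tag{b$'$}
E\Big\{\max_{\substack{K \in \mathcal{K},\, L \in \mathcal{L}\\
K \cap L=\emptyset}} \underline{f}_K(\X)\,\underline{g}_L(\Y)\Big\}
\le E\{f(\X)g(\X)\}.
\end{equation}
\end{theorem}

The proof in [\ref{gr}] takes \eqref{bkr} as known, and so rests on both
[\ref{vbf}] and [\ref{reim}]. It reaches (a) through six further lemmas,
which include a monotone class argument inside an induction on the number
of functions, a second induction on the number of their values, and a
passage to the limit. For the dual, the chain is run again starting from
[\ref{kss}]. Arratia, Garibaldi and Hales [\ref{agh}] treat events in
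Euclidean space by martingale approximation, also starting from
\eqref{bkr}.

We use none of these results, only linear algebra and Tonelli's theorem.
There are three steps: a count on the cube (Lemma \ref{count}), an
integration over level sets (Lemma \ref{levels}), and an exchange of
coordinates between $\X$ and $\Y$. The first two steps are deterministic,
and the third works on any space, which is why no approximation is needed.
The dual follows by changing one sign.

The argument owes the following to earlier work. Lemma \ref{count} is
Reimer's lemma, and our proof is a recasting of his. The ideas of attaching
a product vector to each point of $A \Box B$, proving independence modulo a
prime, and counting dimensions are Reimer's. In the usual presentation, for
which see Borgs, Chayes and Randall [\ref{bcr}], one constructs three
families of vectors in $\mathbb{R}^{2^n}$ and verifies that they are
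mutually orthogonal and that each is independent. Here there is one family,
the polynomials \eqref{poly}. It is independent because a certain matrix is
diagonal modulo $3$, and the orthogonality relations give way to
\eqref{parseval}, the standard Parseval formula for the noise operator
[\ref{od}]. We have not seen this form of the proof elsewhere. Exchanging
coordinates between two copies is the device behind the reduction in
[\ref{vbf}]; see also [\ref{bcr}], [\ref{kss}], and the `foldings' of van
den Berg and Gandolfi [\ref{vbg}]. Our observation is that it can be
applied directly to functions on general spaces. Integration over level
sets is standard, and the passage from (a) to (b) is that of [\ref{gr}].

Two other approaches should be mentioned. Turturean [\ref{tur}] recently
proved a strengthening of Reimer's lemma, using a term of lowest degree in
a determinant over a polynomial ring; see also Blanc, Docter, Strassle and
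Tan [\ref{bdst}]. That strengthening is not needed here. A short proof of
\eqref{bkr} proposed in [\ref{hut}] passes through the claim that the left
sides of (b) and (b$'$) agree for indicators when
$\mathcal{K}=\mathcal{L}=2^{\N}$. Even the inequality it requires fails in
general, as is known (see [\ref{rt}], Remark 7). For two fair bits, with
$f$ and $g$ the indicators of `some bit is $1$' and `some bit is $0$', the
two quantities are $1/2$ and $7/16$.

Section \ref{appl} lists some consequences of the theorems, Section
\ref{proofs} contains the proofs, and Section \ref{app} verifies two
routine facts about $\underline{f}_K$.

\section{Applications} \label{appl}

The first two examples recover statements from [\ref{gr}]. The third
records an extension that the present proof gives without further work.

\begin{example} \textbf{Events}
Take $f=\one_A$ and $g=\one_B$ with $A,B \in \mathbb{S}$, and
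$\mathcal{K}=\mathcal{L}=2^{\N}$. If $[\x]_K \subseteq A$ then
$\underline{f}_K(\x)=1$, and similarly for $B$. By (b), therefore,
$A \Box B$ lies in a measurable set of probability at most $P(A)P(B)$. For
finite spaces this is \eqref{bkr}. In the same way (b$\,'$) gives the
inequality of [\ref{kss}].
\end{example}

\begin{example} \textbf{Several Collections}
Given $m$ collections $\{f_{j,\alpha}\}$, $j=1,\ldots,m$, as in Framework
\ref{I},
$$
E\Big\{\sup \prod_{j=1}^m f_{j,\alpha_j}(\X)\Big\}
\le \prod_{j=1}^m E\Big\{\sup_\alpha f_{j,\alpha}(\X)\Big\},
$$
where the first supremum is over indices whose coordinate sets are pairwise
disjoint. Indeed, the admissible products of the first $m-1$ factors form a
countable collection, in which each product depends on the union of the
coordinate sets of its factors. Apply (a) and induct on $m$.
\end{example}

\begin{example} \textbf{Dependent Copies}
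Suppose only that the pairs $(X_i,Y_i)$, $i \in \N$, are independent and
that each is exchangeable. Then \eqref{swap} below still holds, and the
proofs in Section \ref{proofs} yield (a$\,'$) as stated, together with
$$
E\Big\{\sup_{\alpha \cap \beta=\emptyset} f_\alpha(\X)g_\beta(\X)\Big\}
\le E\Big\{\sup_{\alpha,\beta} f_\alpha(\X)g_\beta(\Y)\Big\}.
$$
For instance, if the $X_i$ are independent symmetric real variables, one
may take $\Y=-\X$.
\end{example}

\section{Proofs} \label{proofs}

\subsection{Proof of Theorem \ref{main}}

Let $Q=\{-1,1\}^n$, and for $B \subseteq Q$ let $-B=\{-\z:\z \in B\}$. In
the two lemmas, the sets $[\x]_K$ and the operation $\Box$ are taken in
$Q$.

\begin{lemma}[Reimer] \label{count}
For all $A,B \subseteq Q$, we have $|A \Box B| \le |A \cap (-B)|$.
\end{lemma}

\begin{proof}
For each $\x \in A \Box B$ choose $K=K(\x)$ with $[\x]_K \subseteq A$ and
$[\x]_{K^c} \subseteq B$, and define the multilinear polynomial
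\begin{equation} \label{poly}
p_{\x}(\z)=\prod_{i \in K}(z_i+x_i)\prod_{i \notin K}(z_i-2x_i).
\end{equation}
Let $V$ be the real span of these polynomials. Since
$-2 \equiv 1 \pmod 3$, the integer matrix
$\big(p_{\x}(\z)\big)_{\x,\z \in A \Box B}$ is congruent modulo $3$ to the
matrix $\big(\prod_{i=1}^n(z_i+x_i)\big)$, which is diagonal with entries
$\pm 2^n$. Its determinant is therefore not zero, and $\dim V=|A \Box B|$.

Let $\z \in Q$. The first product in \eqref{poly} shows that $p_{\x}(\z)=0$
unless $\z \in [\x]_K$, and the second that $p_{\x}(2\z)=0$ unless
$-\z \in [\x]_{K^c}$. Hence every $p \in V$ satisfies
$$
p(\z)=0 \ \mbox{ if } \z \notin A, \qquad
p(2\z)=0 \ \mbox{ if } \z \notin -B.
$$
If $p \in V$ also vanishes on $A \cap (-B)$, then $p(\z)p(2\z)=0$ for all
$\z \in Q$. Write $p(\z)=\sum_{I \subseteq \N}c_I\prod_{i \in I}z_i$. These
monomials are orthonormal for the uniform measure on $Q$, so
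\begin{equation} \label{parseval}
0=2^{-n}\sum_{\z \in Q}p(\z)p(2\z)=\sum_{I \subseteq \N}2^{|I|}c_I^2,
\end{equation}
and $p=0$. Thus restriction to $A \cap (-B)$ is injective on $V$, whence
$\dim V \le |A \cap (-B)|$.
\end{proof}

\begin{lemma} \label{levels}
Let $F_\alpha,G_\beta:Q \to [0,\infty)$ depend on $K_\alpha,L_\beta$
respectively, and put $F=\sup_\alpha F_\alpha$ and
$G=\sup_\beta G_\beta$. Then
$$
\sum_{\z \in Q}\,\sup_{\alpha \cap \beta=\emptyset}F_\alpha(\z)G_\beta(\z)
\le \sum_{\z \in Q}F(\z)G(-\z).
$$
\end{lemma}

\begin{proof}
For $s,t>0$ let $A_s=\{F>s\}$ and $B_t=\{G>t\}$; these sets change only
finitely often as $s$ and $t$ grow. If $s<F_\alpha(\z)$ and
$t<G_\beta(\z)$, then $[\z]_{K_\alpha} \subseteq A_s$ and
$[\z]_{L_\beta} \subseteq B_t$. So when $\alpha \cap \beta=\emptyset$, the
set $\{(s,t):\z \in A_s \Box B_t\}$ contains a rectangle of area
$F_\alpha(\z)G_\beta(\z)$. Taking the supremum, summing over $\z$, and
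applying Lemma \ref{count},
\begin{align*}
\sum_{\z \in Q}\,\sup_{\alpha \cap \beta=\emptyset}F_\alpha(\z)G_\beta(\z)
&\le \int_0^\infty\!\!\int_0^\infty |A_s \Box B_t|\,ds\,dt\\
&\le \int_0^\infty\!\!\int_0^\infty |A_s \cap (-B_t)|\,ds\,dt
=\sum_{\z \in Q}F(\z)G(-\z). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Y$ be an independent copy of $\X$. For $\z \in Q$, let $\X^{\z}$ have
$i$th coordinate $X_i$ if $z_i=1$, and $Y_i$ if $z_i=-1$. The pairs
$(X_i,Y_i)$ are independent, and each has the same law as its reversal, so
\begin{equation} \label{swap}
(\X^{\z},\X^{-\z}) \mbox{ has the same law as } (\X,\Y)
\quad \mbox{for every } \z \in Q.
\end{equation}
Put $f^*=\sup_\alpha f_\alpha$ and $g^*=\sup_\beta g_\beta$. For any fixed
values of $\X$ and $\Y$, the functions $F_\alpha(\z)=f_\alpha(\X^{\z})$ and
$G_\beta(\z)=g_\beta(\X^{\z})$ on $Q$ depend on $K_\alpha$ and $L_\beta$.
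By Lemma \ref{levels},
\begin{equation} \label{point}
\sum_{\z \in Q}\,\sup_{\alpha \cap \beta=\emptyset}
f_\alpha(\X^{\z})g_\beta(\X^{\z})
\le \sum_{\z \in Q}f^*(\X^{\z})g^*(\X^{-\z}).
\end{equation}
Take expectations. By \eqref{swap}, each of the $2^n$ terms on the left
becomes the left side of (a), and each term on the right becomes
$E\{f^*(\X)g^*(\Y)\}=E\{f^*(\X)\}\,E\{g^*(\X)\}$. This proves (a).

In Framework \ref{II}, the function $\underline{f}_K$ depends on $K$. It is
measurable and is at most $f$ almost surely (Section \ref{app}). As
$\mathcal{K}$ and $\mathcal{L}$ are finite,
\begin{equation} \label{as}
\max_{K \in \mathcal{K}}\underline{f}_K \le f \quad \mbox{and} \quad
\max_{L \in \mathcal{L}}\underline{g}_L \le g \quad \mbox{almost surely.}
\end{equation}
Now (b) follows from (a) applied to
$\{\underline{f}_K\}_{K \in \mathcal{K}}$ and
$\{\underline{g}_L\}_{L \in \mathcal{L}}$.
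\end{proof}

\subsection{The Dual Inequality}

\begin{proof}[Proof of Theorem \ref{dual}]
Keep $F_\alpha$ as above, but take $G_\beta(\z)=g_\beta(\X^{-\z})$, which
also depends on $L_\beta$. Lemma \ref{levels} now gives
\begin{equation} \label{pointdual}
\sum_{\z \in Q}\,\sup_{\alpha \cap \beta=\emptyset}
f_\alpha(\X^{\z})g_\beta(\X^{-\z})
\le \sum_{\z \in Q}f^*(\X^{\z})g^*(\X^{\z}).
\end{equation}
Since $f^*g^*=\sup_{\alpha,\beta}f_\alpha g_\beta$, taking expectations and
using \eqref{swap} proves (a$'$). Applying (a$'$) to
$\{\underline{f}_K\}_{K \in \mathcal{K}}$ and
$\{\underline{g}_L\}_{L \in \mathcal{L}}$, and then \eqref{as}, proves
(b$'$).
\end{proof}

\section{Appendix on Measurability} \label{app}

Write $\x=(u,v)$, where $u$ lists the coordinates in $K$ and $v$ the
others. For real $r$, the definition of the essential infimum gives
$$
\underline{f}_K(\x) \ge r \quad \mbox{if and only if} \quad
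P_{K^c}\{w: f(u,w)<r\}=0.
$$
By Tonelli's theorem this probability is a measurable function of $u$, so
$\underline{f}_K$ is measurable. Taking $r=\underline{f}_K(\x)$ shows that
every $u$-section of the measurable set $\{f<\underline{f}_K\}$ is null. By
Tonelli's theorem again, $\underline{f}_K \le f$ almost surely.

As in [\ref{gr}], the theorems remain true for functions measurable with
respect to the completion of $\mathbb{S}$. The proofs of (a) and (a$'$) are
unchanged, because \eqref{point} and \eqref{pointdual} hold at every point,
and the exchanges in \eqref{swap} preserve the completion of $P \times P$.
For (b) and (b$'$), altering $f$ on a null set alters each
$\underline{f}_K$ only on a null set, so $f$ and $g$ may be replaced by
$\mathbb{S}$ measurable versions.

\section*{Bibliography}

\begin{enumerate}
\item \label{agh} Arratia, R., Garibaldi, S. and Hales, A. W. (2015) The
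van den Berg--Kesten--Reimer operator and inequality for infinite spaces.
arXiv:1508.05337.

\item \label{bdst} Blanc, G., Docter, J., Strassle, C. and Tan, L.-Y.
(2026) Proof of the Aaronson--Ambainis conjecture: an exposition.
arXiv:2611.11626.

\item \label{bcr} Borgs, C., Chayes, J. T. and Randall, D. (1999) The van
den Berg--Kesten--Reimer inequality: a review. In {\em Perplexing Problems
in Probability}, 159--173, Birkh\"auser, Boston.

\item \label{gr} Goldstein, L. and Rinott, Y. (2015) Functional van den
Berg-Kesten-Reimer inequalities and their duals, with applications.
arXiv:1508.07267. Revised version of {\em J. Theor. Probab.} {\bf 20}
(2007), 275--293.

\item \label{hut} Hutzenthaler, M. (2008) A short proof and a
generalization of the BKR-inequality. arXiv:0807.4038.

\item \label{kss} Kahn, J., Saks, M. and Smyth, C. (2011) The dual BKR
inequality and Rudich's conjecture. {\em Combin. Probab. Comput.}
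{\bf 20}, 257--266.

\item \label{od} O'Donnell, R. (2014) {\em Analysis of Boolean Functions.}
Cambridge University Press.

\item \label{rt} Radhakrishnan, R. R. and Tassion, V. (2024) Strict
inequalities for arm exponents in planar percolation. arXiv:2410.23250.

\item \label{reim} Reimer, D. (2000) Proof of the van den Berg--Kesten
conjecture. {\em Combin. Probab. Comput.} {\bf 9}, 27--32.

\item \label{tur} Turturean, D. (2026) A proof of the Aaronson--Ambainis
conjecture. arXiv:2611.09773.

\item \label{vbf} van den Berg, J. and Fiebig, U. (1987) On a combinatorial
conjecture concerning disjoint occurrences of events. {\em Ann. Probab.}
{\bf 15}, 354--374.

\item \label{vbg} van den Berg, J. and Gandolfi, A. (2012) BK-type
inequalities and generalized random-cluster representations.
arXiv:1203.3665.

\item \label{vbk} van den Berg, J. and Kesten, H. (1985) Inequalities with
applications to percolation and reliability. {\em J. Appl. Probab.}
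{\bf 22}, 556--569.
\end{enumerate}

\end{document}
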